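# ON THE HIDDEN DUALITIES OF DILATONIC GRAVITY WITH TWO ISOMETRIES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the Lax pairs and pseudopotentials of dilatonic gravity with two commuting isometries. We allow rotation, both kinds of charge, any finite number of auxiliary fields and derivatives of any finite order. Unless the dilaton coupling satisfies $a^2=0$ or $a^2=3$, all such systems reduce locally to the same seven quadratures. We also show that, for any target space, a Lax pair linear in first derivatives and with a simple Lie algebra must be the standard pair of a symmetric space. As a particular case we recover the $SO(2,1)$ of the magnetic sector.

---

Many exact black-hole solutions of general relativity and string theory have been found with the help of duality. When the fields are independent of one coordinate, the reduced theory often has more symmetry than the original one. With two isometries much more can happen. The Einstein and Einstein–Maxwell equations then have an infinite tower of potentials, on which an infinite-dimensional duality group acts [1]. The tower is encoded in a Lax pair, which exists whenever the scalars of the reduced theory parametrize a symmetric space [2]. One would like to know how much of this survives in other theories.

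We will answer this question for dilatonic gravity,

$$
S=\int d^4x\sqrt{-G}\,\Bigl(R-\tfrac12(\partial\Phi)^2-\tfrac14e^{-a\Phi}F^2\Bigr),\tag{1}
$$

which includes the Einstein–Maxwell ($a=0$), string ($a=1$) and Kaluza–Klein ($a=\sqrt3$) couplings.

Llatas [3] exhibited an $SO(2,1)$ T-duality of the axisymmetric magnetic sector of (1), containing the transformation of Dowker et al. [4]. He proposed to reduce the theory a second time, to include rotation and dyons, and to look for other groups. The two-dimensional sectors with one kind of charge and no rotation are known to be integrable [5]. For the untruncated theory, Gal'tsov, García and Kechkin [6] proved that the target space has only five Killing vectors when $a^2\neq0,3$ (see [7] for a recent treatment). They stated that integrability is then lost. A list of isometries does not prove this, since a Lax pair need not be built from Noether currents, and we know of no proof in the literature.

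We will prove that, for $a^2\neq0,3$, seven explicit potentials solve every finite system of auxiliary equations, linear or nonlinear. The setting is that of pseudopotentials and coverings [8], in which classifications at arbitrary order have been obtained for evolution equations [9]. We borrow two classical tools for hyperbolic equations, Laplace transformations and characteristic Lie algebras (see [10]). All functions are analytic and are complexified. All statements are local and hold near generic points.

As a first step we recall the reduction [6,7]. We take commuting Killing vectors $\partial_\varphi,\partial_t$ with the usual circularity conditions. The five scalars $\phi^i$ are $\sigma=-\ln G_{\varphi\varphi}$, the dilaton $\Phi$, the component $w=A_\varphi$, its electromagnetic dual $u$, and the twist potential $\chi$. Their target metric is

$$
g=\tfrac14\Bigl[d\sigma^2+d\Phi^2+e^{\sigma-a\Phi}dw^2+e^{\sigma+a\Phi}du^2+e^{2\sigma}(d\chi-w\,du)^2\Bigr].\tag{2}
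$$

We assume that the area element $\rho$ of the Killing orbits has non-null gradient. We can then use Weyl coordinates $\rho=x+y$, $z=x-y$, with $x,y$ complex conjugate in the stationary case. Writing $p=\partial_x\phi$ and $q=\partial_y\phi$, the field equations are

$$
\nabla_yp=\nabla_xq=-\frac{p+q}{2\rho}.\tag{3}
$$

We will need the curvature of (2). Let $E_1,\dots,E_5$ be the unit vectors along $\partial_w$, $\partial_u+w\partial_\chi$, $\partial_\chi$, $\partial_\sigma$, $\partial_\Phi$. Let $\Sigma_{ij}$ be the rotation generator with $\Sigma_{ij}E_j=E_i$ and $\Sigma_{ij}E_i=-E_j$. Then $\nabla_{E_i}E_j=\Gamma_iE_j$, with $\Gamma_4=\Gamma_5=0$ and

$$
\Gamma_1=\Sigma_{14}-a\Sigma_{15}-\Sigma_{23},\qquad
\Gamma_2=\Sigma_{24}+a\Sigma_{25}+\Sigma_{13},\qquad
\Gamma_3=2\Sigma_{34}+\Sigma_{12}.\tag{4}
$$

Putting $\kappa=a^2-3$, one finds

$$
\begin{gathered}
[\Gamma_1,\Gamma_2]=\Gamma_3+\kappa\Sigma_{12},\qquad[\Gamma_2,\Gamma_3]=\Gamma_1,\qquad[\Gamma_3,\Gamma_1]=\Gamma_2,\\
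[\Gamma_1,\Sigma_{12}]=\Gamma_2-2a\Sigma_{25},\qquad[\Gamma_2,\Sigma_{12}]=-\Gamma_1-2a\Sigma_{15}.
\end{gathered}\tag{5}
$$

With $X\circ Y=X\otimes Y+Y\otimes X$, these give

$$
\begin{gathered}
R=-\sum_{i=1}^3\Gamma_i\otimes\Gamma_i+\kappa\,\Sigma_{12}\otimes\Sigma_{12},\\
\nabla_{E_1}R=-2a\kappa\,\Sigma_{12}\circ\Sigma_{25},\qquad
\nabla_{E_2}R=-2a\kappa\,\Sigma_{12}\circ\Sigma_{15}.
\end{gathered}\tag{6}
$$

Our convention is $R_{jk}=[\nabla_j,\nabla_k]$, with matrix $R^l{}_{ijk}$. The scalar curvature is $-2(12+a^2)$.

From here until equation (26) we assume $a\kappa\neq0$. The operators $R_{jk}$ then span $\Gamma_1,\Gamma_2,\Gamma_3,\Sigma_{12}$. By (5) they generate $\Sigma_{15}$ and $\Sigma_{25}$, and the brackets of $\Sigma_{15}$ with $\Gamma_1,\Gamma_2$ supply $\Sigma_{45}$ and $\Sigma_{35}$. Thus they generate all of $so(5)$.

By [6], every Killing one-form is a constant combination of the following five, which are pointwise independent:

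$$
\begin{gathered}
\xi_\chi=e^{2\sigma}(d\chi-w\,du),\qquad
\xi_u=e^{\sigma+a\Phi}du-w\xi_\chi,\qquad
\xi_w=e^{\sigma-a\Phi}dw+u\xi_\chi,\\
\xi_\sigma=d\sigma-\tfrac12\bigl(we^{\sigma-a\Phi}dw+u\xi_u\bigr)-\chi\xi_\chi,\qquad
\xi_\Phi=d\Phi+\tfrac a2\bigl(we^{\sigma-a\Phi}dw-u\xi_u\bigr).
\end{gathered}\tag{7}
$$

We denote them by $\xi_\mu$. Direct differentiation shows that

$$
d\xi_\chi=2\,\xi_\sigma\wedge\xi_\chi+\xi_u\wedge\xi_w.\tag{8}
$$

Because of (3) and (8), the right-hand sides of the following equations are closed on every solution:

$$
\begin{aligned}
d\pi_\mu&=\rho\,\bigl(\xi_\mu(p)\,dx-\xi_\mu(q)\,dy\bigr),\\
d\gamma&=\rho\,\bigl(|p|^2dx+|q|^2dy\bigr),\\
d\pi_0&=\rho^2\xi_\chi+2(z+\pi_\sigma)\,d\pi_\chi+\pi_u\,d\pi_w.
\end{aligned}\tag{9}
$$

These seven potentials are analogs of the first members of the tower of [1]. In particular $\pi_\chi,\pi_u,\gamma$ are the usual quadratures for $G_{t\varphi}$, $A_t$ and the conformal factor. Our task is to show that there are no others.

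Put $p_k=\nabla_x^{k-1}p$ and $q_k=\nabla_y^{k-1}q$. A *local* function depends on $x,y,\phi$ and finitely many $p_k,q_k$. We write $D_x,D_y$ for the total derivatives on solutions of (3). An *auxiliary system* is a set of equations

$$
\partial_xv^\alpha=L_x^\alpha,\qquad\partial_yv^\alpha=L_y^\alpha,\qquad\alpha=1,\dots,N,\tag{10}
$$

where the $L$'s depend on $v$ and on the local variables, and which is compatible by virtue of (3). Regarding $L_x,L_y$ as vector fields in $v$-space, compatibility means

$$
D_xL_y-D_yL_x+[L_x,L_y]=0.\tag{11}
$$

A matrix Lax pair, at any value of its spectral parameter, is the case linear in $v$. A dependence on $G_{t\varphi}$, $A_t$ or any other potential is included by counting it among the $v^\alpha$. A *gauge transformation* is a change of the $v^\alpha$ depending on the local variables. We put $\hat D=D+L$ and $\hat\nabla=\nabla+L$, where $L$ acts on vector fields by commutator. A function annihilated by $\hat D_y$ will be called a *$y$-integral*.

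Let us first count the $y$-integrals. We adjoin to $\phi$ an orthonormal frame $e$ subject only to $\nabla_ye=0$, so that all its $x$-derivatives are new independent variables. We claim:

**(A)** *A $y$-integral depending on the local variables and on finitely many $x$-derivatives of $e$ is a function of $x$ alone.*

Such an integral cannot contain any $q_k$, since the highest one would produce $q_{k+1}$. It is therefore a function of $x,y$ and of the Taylor polynomials of $\phi(x+\epsilon,y)$ and $e(x+\epsilon,y)$ modulo some $\epsilon^{n+1}$. On these variables $D_y=Y+q^iY_i$. By analyticity, it suffices to find one point where $Y$, the $Y_i$ and their brackets span all directions at fixed $x$.

Use normal coordinates and the radial frame, so that the spin connection is $\frac12R_{ij}\phi^id\phi^j+\dots$. Work along the line $\phi(x+\epsilon)=0$, $e(x+\epsilon)=1$, on which $Y=\partial_y$. Brackets with $Y$ along this line involve only the linearization of $Y$. For the linearized equation (3), define $\phi_0=\phi$ and $\phi_{k+1}=\phi_k+\rho\,\partial_x\phi_k/(k+\frac12)$. Induction gives

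$$
\rho\,\partial_y\phi_k=(k-\tfrac12)(\phi_k-\phi_{k-1}),\qquad k\geq1.
$$

In these variables $Y_i=\partial/\partial\phi_0^i$, and each bracket with $Y$ reaches the next $\phi_k$. This gives all the $\phi$-directions.

Next, (3) shows that on the line $Y_i\phi^j(x+\epsilon)=\nu\delta_i^j$, where $\nu=(1+\epsilon/\rho)^{-1/2}$. The $e$-component of $[Y_i,Y_j]$ is therefore $-\nu^2R_{ij}$. The $e$-component of $Y$ vanishes to second order, so further brackets with $Y$ act on $-\nu^2R_{ij}$ as $\partial_y$. The $y$-derivatives of $\nu^2$ span all polynomials modulo $\epsilon^{n+1}$, and we obtain every direction $\epsilon^kR_{ij}$. Our vector fields commute with right translations of $e(x+\epsilon)$, so the pure $e$-directions obtained form a Lie algebra. Since the $R_{ij}$ generate $so(5)$, all of them are obtained. This proves (A).

Now add $N$ auxiliary fields. Any finite set of $y$-integrals is annihilated by the involutive distribution generated by $\partial/\partial q_m$ and by $\hat D_y$, truncated at a high order $m$. By (A) and the Frobenius theorem, its projection to the space without $v$ has codimension one. Hence there are at most $N+1$ independent $y$-integrals. This has two consequences:

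**(B)** *In any auxiliary system, a target-space tensor $H$ with $\hat\nabla_yH=0$ is $so(5)$-invariant. Moreover, no tensor $\psi$ satisfies $\hat\nabla_y\psi=R(p,q)$.*

Here $H$ and $\psi$ may depend on $v$ and the local variables. If $H$ were not invariant, one of its components $I$ in the frame $e$ would be a $y$-integral depending on $e$. Then $\hat D_x^kI$ would depend on $\partial_x^ke$, giving infinitely many independent $y$-integrals. If $\psi$ existed, the equations $(\hat\nabla_x+\psi)V=\hat\nabla_yV=0$ would be compatible. Adding the vector $V$ to the auxiliary fields would contradict the first statement.

We now normalize (10). A nonconstant function annihilated by both $\hat D_x$ and $\hat D_y$ depends on $v$, by (A). It is a constant of integration, and by fixing its value we lower $N$. We may thus assume that there is no such function. Then every $y$-integral is a function of $x$. Otherwise, a maximal independent set $x,I_1,\dots,I_k$ would obey ordinary differential equations $\hat D_xI_j=f_j(x,I)$, whose first integrals would be annihilated by both derivatives.

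Consider the vector fields in $v$-space, depending on the local variables, that commute with $\hat D_y$. They are combinations of a maximal pointwise independent set $V_b$. The coefficients are $y$-integrals, hence functions of $x$. This applies in particular to $[\hat D_x,V_b]$, so by solving a linear ordinary differential equation we can make the $V_b$ commute with $\hat D_x$ too. They then span the finite-dimensional Lie algebra $\mathfrak d$ of all fields commuting with both derivatives.

The algebra $\mathfrak d$ acts locally freely. Taking group coordinates along its orbits makes the $V_b$ independent of the local variables. In this gauge $L_x,L_y$ take values in the Lie algebra $\mathfrak g$ of vector fields commuting with $\mathfrak d$. All later gauge transformations will be generated by $\mathfrak g$. The subspace $\mathfrak c=\mathfrak d\cap\mathfrak g$ is central in $\mathfrak g$, and we have:

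**(C)** *A local $\mathfrak g$-valued tensor $H_{ij}$ with $\hat\nabla_yH=0$ equals $c(x)g_{ij}$, with $c(x)\in\mathfrak c$.*

Indeed, adjoin a covector in $v$-space, transported by the cotangent lift of (10). Pairing it with $H$ and using (B) gives $H=c\,g$. The field $c$ commutes with $\hat D_y$ and lies in $\mathfrak g$, which proves (C). Statements (A)–(C) also hold with $x$ and $y$ exchanged.

We are ready to remove the higher derivatives. Let $n\geq1$ be such that $L_x$ contains no $p_k$ with $k>n$. By (11), $L_y$ contains none with $k\geq n$. Differentiating (3) gives $\nabla_yp_n=-p_n/2\rho+b_n$, where $b_n$ involves only $q,p_1,\dots,p_{n-1}$. For $n\geq2$, induction shows that $\partial b_n/\partial p_{n-1}$ is a multiple of the identity plus the map

$$
X\longmapsto R(q,X)p+(n-1)R(q,p)X.\tag{12}
$$

By the first Bianchi identity, this map minus its transpose is $(2n-1)R(q,p)$.

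Differentiating (11) twice with respect to $p_n$ shows that $\hat\nabla_y$ annihilates $\rho^{-1}\partial^2L_x/\partial p_n^i\partial p_n^j$. By (C),

$$
L_x=\tfrac12\rho\,c(x)|p_n|^2+\alpha_ip_n^i+\beta,
$$

with $\alpha,\beta$ independent of $p_n$. Suppose $n\geq2$, and write $\delta_i=\partial/\partial p_{n-1}^i$. The terms of (11) linear in $p_n$ give

$$
\Bigl(\hat\nabla_y-\frac1{2\rho}\Bigr)\alpha_i+\rho\,c\,(b_n)_i=\delta_iL_y.\tag{13}
$$

Take the curl of (13), using $\delta_j\hat\nabla_y\alpha_i=(\hat\nabla_y-\frac1{2\rho})\delta_j\alpha_i+[\delta_jL_y,\alpha_i]$. For $f_{ij}=\delta_i\alpha_j-\delta_j\alpha_i+[\alpha_i,\alpha_j]$ the result is

$$
\hat\nabla_y\bigl(\rho^{-1}f_{ij}\bigr)=(2n-1)\,c(x)\,g\bigl(R(p,q)\partial_i,\partial_j\bigr).\tag{14}
$$

If $c\neq0$, pair (14) with a transported covector $\eta$ and divide by the $y$-integral $\eta(c)$. This produces a tensor $\psi$ forbidden by (B). Hence $c=0$, and then the antisymmetric tensor $f$ vanishes by (C). Thus $\alpha$ is a flat connection in the variables $p_{n-1}$. Gauging it away lowers $n$ and does not raise the corresponding order in the $q_k$.

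We repeat this, first for $x$ and then for $y$, until both orders equal one. The terms without derivatives then form a flat connection in $x,y$, and we gauge them away as well. We are left with

$$
L_x=\tfrac12\rho\,c(x)|p|^2+U^{1/2}_ip^i,\qquad
L_y=\tfrac12\rho\,\tilde c(y)|q|^2+U^{-1/2}_iq^i,\tag{15}
$$

where $U^{\pm1/2}$ depend on $x,y,\phi$. The superscripts are labels. Equation (11) becomes

$$
\partial_xU^{-1/2}=-\partial_yU^{1/2}=\frac{U^{-1/2}-U^{1/2}}{2\rho},\qquad
\Omega^{1/2,-1/2}=\tfrac12(\tilde c-c)\,g,\tag{16}
$$

with the notation

$$
\Omega^{r,r'}_{ij}=\nabla_iU^{r'}_j-\nabla_jU^r_i+[U^r_i,U^{r'}_j]=-\Omega_{ji}^{r',r}.\tag{17}
$$

For $c=\tilde c$, the last equation in (16) is the condition studied by Mohammedi [11] for sigma models without gravity. The other two are due to $\rho$, and they will allow us to solve the system.

We extend $U^r$ to all $r\in\mathbb Z+\frac12$ by

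$$
\rho\,\partial_xU^r=r\,(U^{r+1}-U^r),\qquad\rho\,\partial_yU^r=r\,(U^r-U^{r-1}).\tag{18}
$$

The first equation defines $U^{3/2},U^{5/2},\dots$, and the second defines $U^{-3/2},U^{-5/2},\dots$. Both then hold for all $r$, by induction from (16) and $[\rho\partial_x,\rho\partial_y]=\rho\partial_y-\rho\partial_x$. It follows that

$$
\begin{aligned}
\rho\,\partial_x\Omega^{r,r'}&=r\,\Omega^{r+1,r'}+r'\,\Omega^{r,r'+1}-(r+r')\,\Omega^{r,r'},\\
\rho\,\partial_y\Omega^{r,r'}&=(r+r')\,\Omega^{r,r'}-r\,\Omega^{r-1,r'}-r'\,\Omega^{r,r'-1}.
\end{aligned}\tag{19}
$$

Put $\mathcal D^r_i=\nabla_i+[U_i^r,\,\cdot\,]$. Expanding (17) gives the Bianchi identity

$$
\sum_{\rm cyclic}\Bigl(\mathcal D_i^r\Omega_{jk}^{r',r''}+R^l{}_{ijk}U_l^r\Bigr)=0,\tag{20}
$$

where the pairs $(i,r),(j,r'),(k,r'')$ are permuted together.

Call a tensor *inert* if every $\mathcal D^r$ annihilates it, and write $\simeq$ for equality up to an inert tensor. Inert tensors commute with all differences $U^r-U^{r'}$. By (18), their $x$- and $y$-derivatives are again inert.

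A tensor annihilated by $\mathcal D^r$ for all sufficiently negative $r$ is already inert. To see this, regard its components as functions of $(x,y,\phi,e,v,\eta)$, and the $\mathcal D^r$ as vector fields in these finitely many variables. Let $\mathcal V^r$ be the involutive distribution generated by the $\mathcal D^{r'}$ with $r'\leq r$. The generic ranks are monotone and bounded, so $\mathcal V^r=\mathcal V^{r+1}$ for very negative $r$. By (18), $[\partial_x,\mathcal V^r]\subset\mathcal V^{r+1}$. Such a $\mathcal V^r$ is therefore stable under $\partial_x$. Since no label is zero, it contains every $\mathcal D^{r'}$.

The main step is to show that

$$
\Omega^{r,-r}\simeq0,\qquad\Omega^{r+1,r'}\simeq\Omega^{r,r'+1}.\tag{21}
$$

The first relation holds for $r=\pm\frac12$ by (16). If it holds for $r$ and $r-1$, its $x$-derivative gives $\Omega^{r+1,-r}\simeq\Omega^{r,1-r}$. The $y$-derivative of this gives $\Omega^{r+1,-r-1}\simeq0$. Negative $r$ follow by transposition. Differentiating once more, we see that $\Omega^{r,r'}$ depends only on $r+r'$, up to inert terms, when $|r+r'|\leq1$.

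Assume this for $|r+r'|<d$, with $d\geq2$, and set $Z_r=\Omega^{r+1,d-r-1}-\Omega^{r,d-r}$. From (19),

$$
(r+1)Z_{r+1}\simeq(r+1-d)Z_r,\qquad\rho\,\partial_yZ_r\simeq d\,Z_r.
$$

The coefficients in the first relation never vanish, so it suffices to find one inert $Z_r$. Choose half-integers with $r_1+r_2=d-1$ and $r_2+r_3=0$, and with $r_1+r_3$ equal to $0$ for even $d$ and to $1$ for odd $d$. Add to $(r_1,r_2,r_3)$ the six permutations of $(-1,0,1)$, and take the alternating sum of the six identities (20). The Riemann terms cancel, because each depends on one label only. By the induction hypothesis the remaining terms cancel in pairs, except for

$$
\mathcal D^{r_3-1}Z_{r_1}=0.
$$

The $y$-derivative of $\mathcal D^rZ_{r_1}=0$ gives $\mathcal D^{r-1}Z_{r_1}=0$. Hence $Z_{r_1}$ is inert. The case $r+r'=-d$ follows from the symmetry $x\leftrightarrow y$, $r\to-r$. This proves (21).

Now fix the half-integer $\ell=r+r'+r''$ and put

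$$
\Xi^r_{ijk}=\mathcal D^r_i\Omega^{r',r''}_{jk}-R^l{}_{ijk}\bigl(U^\ell_l-U^r_l\bigr).
$$

By (21), this is well defined, is antisymmetric in $j,k$, and vanishes for $r=\ell$. Identity (20) says that $\Xi^r_{ijk}+\Xi^{r'}_{jki}+\Xi^{r''}_{kij}=0$. Taking $r''=\ell$ shows that $\Xi^r$ is totally antisymmetric and odd in $r$. The same identity then shows that $\Xi^{r+1}-\Xi^r$ is independent of $r$. So $\Xi^r$ is proportional to $r$, and since $\ell\neq0$ it vanishes.

In terms of $\Delta^r=U^{r+1}-U^r$ and $\Theta^d=\Omega^{1/2,\,d+1/2}-\Omega^{1/2,\,d-1/2}$, we have obtained the closed system

$$
\mathcal D_i^r\Delta_j^{r'}\simeq\Theta_{ij}^{r+r'},\qquad
\mathcal D_i^r\Theta^d_{jk}=R^l{}_{ijk}\,\Delta_l^{r+d}.\tag{22}
$$

Note that the passage from (16) to (22) used no property of the target space.

Let us return to the metric (2). An inert two-tensor, frozen at one value of $(x,y)$, commutes with all the $x,y$-derivatives of $U^{-1/2}$ at that value. By analyticity it is annihilated by $\hat\nabla_y$, so by (C) it is $\mathfrak c$-valued. We work for the moment modulo $\mathfrak c$. Then $\simeq$ is equality and every $\Omega^{r,r'}$ is antisymmetric.

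The difference $\mathcal D^r_i\mathcal D^{r'}_j-\mathcal D^{r'}_j\mathcal D^r_i$ is the action of $R_{ij}+\Omega_{ij}^{r,r'}$. Hence $X^iX^j\mathcal D_i^r\mathcal D_j^{r'}$ is symmetric in $r,r'$ for every vector $X$. Applying it to $\Theta^d$ and using (22), we find that $W^r=\Delta^{r+1}-\Delta^r$ satisfies

$$
W^r\bigl((\nabla_XR)_{jk}\,X\bigr)=0.
$$

By (6), the choices $X=E_1$, $E_2$, $E_1+E_2$ show that $W^r$ annihilates $E_2$, $E_1$, $E_5$.

The tensor $\mathcal D^{r'}W^r$ is antisymmetric and depends only on $r+r'$. Differentiating $W^r(E_1)=0$ along $E_1$ therefore gives $W^r(E_4)=0$. Differentiating $W^r(E_2)=0$ along $E_1$ gives

$$
W^r(E_3)=-(\mathcal D^{r'}W^r)(E_1,E_2)
$$

for every $r'$, so $W^r$ is independent of $r$. Thus $U^r$ is quadratic in $r$, and (18) fixes its dependence on $x,y$:

$$
U^r=Q+r\rho\,J+\tfrac12r\rho\,(z+r\rho)\,K.\tag{23}
$$

Here $Q,J,K$ depend only on $\phi$, and $K$ is pointwise proportional to $\xi_\chi$.

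Insert (23) in the last equation of (16). The constant term says that the curvature of $Q$ is $\mathfrak c$-valued. It is closed by the Bianchi identity, so we can choose a flat representative of $Q$ and gauge it to zero. The coefficients of $\rho$ and $\rho z$ then say that $J$ and $K$ are Killing forms modulo $\mathfrak c$. We choose representatives $J=\sum T_\mu\xi_\mu$ and $K=T_0\xi_\chi$, with constant $T_\mu,T_0\in\mathfrak g$.

It remains to restore the central terms. They do not affect commutators. With $C=(U^{-1/2}-U^{1/2})/2\rho$ and $\zeta=[J,T_0]$, the exact symmetric part of the last equation in (16) is

$$
2\nabla_{(i}C_{j)}+\tfrac18\rho^2\,\zeta_{(i}(\xi_\chi)_{j)}=\frac{\tilde c-c}{2\rho}\,g_{ij}.\tag{24}
$$

The other equations in (16) imply that $2\rho\,\partial_x\partial_y+\partial_x+\partial_y$ annihilates $C$. This operator sends $\rho^2$ to $8\rho$. Applied to (24), it shows that $\zeta_{(i}(\xi_\chi)_{j)}$ is proportional to $g_{ij}$. Each component of the former has rank at most two, so $\zeta=0$.

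Equation (24) now says that $C$ is a homothety. The scalar curvature is a nonzero constant, so $C$ is Killing and $c(x)=\tilde c(y)$ is a constant $T_\gamma$. What remains of (16) is

$$
\nabla_iU_j^{-1/2}-\nabla_jU_i^{1/2}=\tfrac14\rho^2[J_i,J_j].
$$

Its $x$- and $y$-derivatives give $\nabla_i\partial_yC_j=-\nabla_i\partial_xC_j=\frac14[J_i,J_j]$. There are no parallel one-forms, so $\partial_yC=-\partial_xC$ is independent of $x,y$. After changing $J,K$ by central terms, we therefore have exactly $C=-\frac12J-\frac14zK$, with $J,K$ Killing and

$$
\nabla_iK_j=[J_i,J_j].
$$

Then (23) is exact, with a closed central $Q$ that we gauge away. Substitution shows that (21) now holds with equalities. The argument for $W^r$ thus applies without the quotient by $\mathfrak c$, and $K=T_0\xi_\chi$ exactly, with a redefined $T_0$. Comparing the last equation with (8), we obtain

$$
[T_\sigma,T_\chi]=2[T_u,T_w]=T_0,\qquad\text{all other brackets zero}.\tag{25}
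$$

We have proved our main result.

*For $a^2\neq0,3$, after fixing constants of integration and making a gauge transformation, every auxiliary system (10) of dilatonic gravity takes the form*

$$
dv=\tfrac12T_\gamma\,d\gamma+\tfrac12\sum_\mu T_\mu\,d\pi_\mu+\tfrac18T_0\bigl(d\pi_0-2\pi_\sigma d\pi_\chi-\pi_ud\pi_w\bigr),\tag{26}
$$

*where the $T$'s are vector fields in $v$-space obeying the seven-dimensional nilpotent algebra (25). Conversely, every realization of (25) defines an auxiliary system.*

The converse holds because (26) is a flat connection on the space of the seven potentials. For the same reason, every auxiliary field is a function of the local variables, the potentials (9) and constants. The tower of potentials therefore stops, and no Lax pair or Bäcklund transformation of the form (10) can introduce a new one. Taking a single field with $dv$ local forces $T_0=0$. So every local conservation law, of any order, is equivalent to a combination of the $d\pi_\mu$ and $d\gamma$. All this applies in particular to the string value $a=1$.

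Let us now see how the known integrable cases arise from (22). Consider (3) with an arbitrary target, and a matrix pair $L_x=U_i^{1/2}p^i$, $L_y=U_i^{-1/2}q^i$. Suppose that it takes values in a complex simple Lie algebra $\mathfrak g$ and cannot be locally gauged into a proper subalgebra.

The $\Delta^r$ and their repeated $\mathcal D$-derivatives then generate $\mathfrak g$. Indeed, the subalgebra they generate is preserved by $\partial_x$, $\partial_y$ and the $\mathcal D^r$, and contains the curvature $\Omega^{1/2,1/2}=\mathcal D^{1/2}\Delta^{-1/2}$. In the radial gauge for $U^{1/2}$ at one value of $(x,y)$, it is constant and contains the whole pair. Consequently, a subbundle of $\mathfrak g$ that is preserved by the $\mathcal D^r$ and commutes with the $\Delta^r$ is central, hence zero. In particular inert tensors vanish, and (22) shows that the components of $\Delta^r$ and $\Theta^d$ span $\mathfrak g$.

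Let $\mathcal S$ raise the label of each $\Delta^r$ and $\Theta^d$ by one. By (22), on formal combinations $h$ of these tensors it commutes with every $\mathcal D^r$ and satisfies $[\Delta^r,\mathcal Sh]=[\Delta^{r+1},h]$. The images of the combinations that vanish in $\mathfrak g$ thus span a subbundle of the kind just excluded. So $\mathcal S$ is a well-defined invertible map of $\mathfrak g$.

Since $\mathcal S$ commutes with the $\mathcal D^r$, it commutes with the adjoint action. By Schur's lemma it is a scalar $s(x,y)$. We have $s\neq1$, as otherwise the $\Delta^r$ would be central. Therefore $U^r=Q+s^rP$. Equation (18) makes $Q,P$ independent of $x,y$ and gives $\rho\,\partial_xs=s(s-1)$ and $\rho\,\partial_ys=s-1$. With $\lambda$ an integration constant, we arrive at our second result.

*For any target, such a pair has the form*

$$
L_x=\bigl(Q_i+s^{1/2}P_i\bigr)p^i,\qquad
L_y=\bigl(Q_i+s^{-1/2}P_i\bigr)q^i,\qquad
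s=\frac{\lambda+y}{\lambda-x}.\tag{27}
$$

This is the Breitenlohner–Maison pair [2]. Separating powers of $s$ in (16) gives

$$
\nabla_iP_j+[Q_i,P_j]=0,\qquad
\partial_iQ_j-\partial_jQ_i+[Q_i,Q_j]=-[P_i,P_j].
$$

Hence $R^l{}_{ijk}P_l=[P_i,[P_j,P_k]]$, and one more derivative gives $\nabla_mR^l{}_{ijk}P_l=0$. The kernel of $P$ is parallel, so *an irreducible Riemannian target carrying such a pair is locally symmetric*. This is a converse to the construction of [2]. A related restriction on coordinate-dependent couplings was found in [12], within an ansatz based on known Lax pairs.

The magnetic sector of [3] is $u=\chi=0$, with target $H^2\times\mathbb R$. Since $\mathfrak g$ is spanned by the $P_i$ and $[P_i,P_j]$, its dimension is at most six. It must then be the complexified $so(2,1)$, so the group chosen in [3] is the only simple one available for such a pair. For $a^2=0,3$ the full target is symmetric, and (27) exists with the groups $SU(2,1)$ and $SL(3,\mathbb R)$ [2,6]. These two couplings are thus true exceptions to (26).

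&nbsp;

In summary, dilatonic gravity with two isometries has a Lax pair that goes beyond quadratures if and only if $a^2=0$ or $a^2=3$. For every other coupling, all finite auxiliary systems reduce to the seven potentials (9). The result is local and concerns the untruncated equations. It does not exclude special families of exact solutions, or systems with infinitely many fields that are not towers of finite ones. We have also not listed the transformations that act on the seven potentials. One could try to extend the method to several gauge fields, to higher dimensions, or to targets with torsion, where integrable deformations of reduced gravity are known [13].
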